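\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\chamber}{\mathfrak{t}^*_+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Lie}{\operatorname{Lie}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
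\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{53D20 (14L24 32M05 53C55)}
\title[Convexity for sets invariant under an Iwasawa subgroup]{A convexity theorem for real sets invariant under an Iwasawa subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~E.~Goldberg proved a convexity theorem for the real part of a Borel invariant subvariety of an integral K\"ahler manifold, assuming that the Borel subgroup is itself real. P.~Heinzner and P.~Sch\"utzdeller proved one for semi-algebraic subsets of projective space invariant under a real reductive group. We extend both to an arbitrary compact Hamiltonian K\"ahler manifold, an arbitrary compatible real reductive group $G=KAN$, and closed sets invariant only under $AN$. The set may be irreducible in a real Zariski topology, or it may be any connected $C^\infty$ submanifold. The second case answers a question that was open even for abelian $G$. It fails for $C^k$ submanifolds, for every finite $k$.
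\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In 1987, Brion \cite{brion} showed that the moment image of an irreducible projective variety with a reductive group action meets the positive Weyl chamber in a convex polytope. O'Shea and Sjamaar \cite{oshea} found the analogue for the real part of such a variety, and Guillemin and Sjamaar \cite{guill} showed that invariance under a Borel subgroup is enough. Goldberg \cite{gold} combined these two extensions. All of these arguments use highest weight sections of a line bundle, and so they need an integral K\"ahler form. Goldberg's also needs a Borel subgroup preserved by the conjugation, which exists only for quasi-split real forms. Since then, Paradan and Ressayre \cite{pr} have removed integrality in the complex case, and Heinzner and Sch\"utzdeller \cite{hs} have treated general real reductive groups acting on projective space. For invariant smooth submanifolds, convexity has remained an open question. Here we prove one theorem that covers real groups, non-integral forms, solvable symmetry and smooth submanifolds together. In place of highest weights we use the \textbf{orbit polytope}, defined in Section~\ref{sec2}.

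Section~\ref{sec1} fixes the setting, reviews the earlier results and states the main theorem. Section~\ref{sec2} computes the orbit polytope and shows that it depends on the point in a Zariski semicontinuous way. The main theorem is proved in Section~\ref{sec3}, and some consequences are drawn in Section~\ref{sec4}. Section~\ref{sec5} gives two examples, the second of which shows that the smoothness hypothesis is sharp.

\section{Background}\label{sec1}

Let $(M,\omega)$ be a compact connected K\"ahler manifold. Let a compact connected Lie group $U$ act on $M$ by holomorphic isometries, with equivariant moment map $\Phi$. The action extends to a holomorphic action of $U^\cc$. We use an invariant inner product to identify $\fu^*$ with $i\fu$, with signs chosen so that
\[
\grad\Phi^\xi=\xi_M\quad(\xi\in i\fu),\qquad\text{where}\quad
\Phi^\xi=\ip{\Phi}{\xi},\quad \xi_M(x)=\frac{d}{dt}\Big|_{t=0}\exp(t\xi)x .
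\]
Each $\xi\in i\fu$ determines a parabolic subgroup
\[
P_\xi=\bigl\{g\in U^\cc \bigm| \lim_{t\to+\infty}\exp(t\xi)\,g\exp(-t\xi)\text{ exists}\bigr\},
\]
whose Lie algebra is the sum of the eigenspaces of $\operatorname{ad}\xi$ with eigenvalue $\le0$. Given a maximal torus $T$ and a closed chamber $\chamber\subset\ft^*=i\ft$, we put $B=\bigcap_{\lambda\in\chamber}P_\lambda$. Thus the $B$-fixed point of a flag manifold has antidominant moment value, as in \cite{guill}. For $X\subset M$ we write $\Delta_U(X)=\Phi(X)\cap\chamber$.

Let $G\subset U^\cc$ be a closed connected subgroup which is \textbf{compatible}, meaning that $G=K\exp\fp$ with $K=G\cap U$ and $\fp=\fg\cap i\fu$. The orthogonal projection $\Phi_\fp\colon M\to\fp$ of $\Phi$ is called the \textbf{gradient map}. Choose a maximal abelian subspace $\fa\subset\fp$ and a closed Weyl chamber $\fa_+\subset\fa$. Let $\fm$ be the centralizer of $\fa$ in $\fk$, and let $\fn$ be the sum of the restricted root spaces for the roots that are \emph{negative} on the interior of $\fa_+$. Put
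\[
A=\exp\fa,\qquad N=\exp\fn,\qquad S=AN,\qquad Q=\bigcap_{\lambda\in\fa_+}P_\lambda .
\]
Then $G=KS$ and $S\subset Q$. We call $S$ the \textbf{Iwasawa subgroup}. (See \cite{knapp} for the structure theory.) The object of study is
\[
\Delta(Y)=\Phi_\fp(Y)\cap\fa_+\qquad(Y\subset M).
\]

The classical source of such groups is a pair of involutions. Suppose that $\gamma$ is an involutive automorphism of $U$ preserving the inner product, and that $\tau$ is an antiholomorphic, antisymplectic involution of $M$, with $\tau(ux)=\gamma(u)\tau(x)$ and $\Phi\circ\tau=-\gamma\circ\Phi$. Let $\sigma$ be the antiholomorphic extension of $\gamma$ to $U^\cc$, and let $G$ be the identity component of $(U^\cc)^\sigma$. If $\fq\subset\fu$ is the $(-1)$-eigenspace of $\gamma$, then $\fp=i\fq$ is identified with $\fq^*$. The group $G$ preserves $M^\tau$, and $\Phi(M^\tau)\subset\fp$. In this situation we always choose a $\gamma$-stable torus $T$ and a chamber with
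\begin{equation}\label{compat}
\ft^*\cap\fp=\fa,\qquad \chamber\cap\fp=\fa_+ .
\end{equation}
This is possible for every $\gamma$. It gives $S\subset B\subset Q$, and $\Delta(Y)=\Delta_U(Y)$ for $Y\subset M^\tau$. If $T$ is $\gamma$-stable and $\sigma(B)=B$, then \eqref{compat} defines such a pair $\fa,\fa_+$ automatically, because the interior of $\chamber$ then contains a $\sigma$-fixed point.

\begin{theorem}[Goldberg \cite{gold}]\label{goldthm}
Suppose that $\omega$ and $\Phi$ come from an equivariant Hermitian holomorphic line bundle to which $\tau$ lifts, and that $\sigma(B)=B$. Let $X$ be a closed irreducible complex subvariety stable under $B$ and $\tau$, and let $Y$ be the closure of a component of $X_{\mathrm{reg}}\cap M^\tau$. Then $\Delta_U(Y)=\Delta_U(X)\cap\fq^*$, and this is a rational convex polytope.
\end{theorem}

The strongest related results known to us are the next two.

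\begin{theorem}[Heinzner--Sch\"utzdeller \cite{hs}]\label{hsthm}
Let $M$ be the projective space of a unitary representation of $U$, with its standard moment map. If $Y$ is a closed $G$-invariant semi-algebraic subset whose real algebraic Zariski closure is irreducible, then $\Delta(Y)$ is a convex polytope.
\end{theorem}

\begin{theorem}[Paradan--Ressayre \cite{pr}]\label{prthm}
Let $V$ be a unitary representation of $U$, and let $X$ be a $B$-invariant irreducible complex analytic subset of $V\times M$. Then $\Delta_U(X)$ is closed and convex.
\end{theorem}

Biliotti, Ghigi and Heinzner \cite{bgh} carried Theorem~\ref{hsthm} over to Hodge manifolds, for semisimple $U$. Whether convexity holds for every compact connected invariant submanifold is recorded as unknown, already for abelian groups, in \cite{br} and in the introduction of \cite{bw1}. The abelian statement was proved for real analytic submanifolds of projective space in \cite{bg} and for coisotropic submanifolds in \cite{bw1}. Windare \cite{win} treats the nonabelian statement for certain Lagrangian submanifolds and for manifolds with two orbits.

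To state our result we need a substitute for real algebraic sets. Let $\overline M$ denote $M$ with the opposite complex structure and the K\"ahler form $-\omega$.

\begin{definition}\label{zariski}
A subset of $M$ is \textbf{real Zariski closed} if it has the form $\{x\mid (x,x)\in C\}$ for a closed complex analytic set $C\subset M\times\overline M$. A nonempty subset $Y\subset M$ is \textbf{irreducible over $\rr$} if, whenever it lies in a finite union of real Zariski closed sets, it lies in one of them.
\end{definition}

For projective $M$ this is the real algebraic Zariski topology, by Chow's theorem. In general, real Zariski closed sets are real analytic. So the closure of the image of a connected real analytic manifold under a real analytic map is irreducible over $\rr$. Examples are the closures of orbits of $S$ or $G$, the closures of connected real analytic submanifolds, and the irreducible complex subvarieties.

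\begin{theorem}[Main Theorem]\label{mainthm}
Let $Y$ be a nonempty closed $S$-invariant subset of $M$.
\begin{enumerate}
\item Suppose that either
\begin{enumerate}
\item[(a)] $Y$ is irreducible over $\rr$, or
\item[(b)] $Y$ is a connected $C^\infty$ submanifold, with or without boundary.
\end{enumerate}
Then $\Delta(Y)$ is a convex polytope, possibly empty. The set
\[
Y^\circ=\{y\in Y\mid \Delta(\overline{Sy})=\Delta(Y)\}
\]
is nonempty and real Zariski open in $Y$. In case \textup{(b)} it is dense in the manifold topology.
\item Suppose that $\Phi(Y)\subset\fp$. If $X$ contains $Y$ and is contained in the complex analytic Zariski closure of $QY$, then
\[
\Delta(Y)=\Phi(X)\cap\fa_+ .
\]
\end{enumerate}
\end{theorem}

Case (a) contains the convexity assertion of Theorem~\ref{hsthm} and the compact case $V=0$ of Theorem~\ref{prthm}. We do not treat noncompact manifolds. In the presence of involutions, we get Theorem~\ref{goldthm} with no line bundle and no condition on $B$. (For rationality in the integral case, see Corollary~\ref{rational}.)

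\begin{corollary}\label{maincor}
Let $\gamma$ and $\tau$ be as above. Let $X$ be a closed irreducible complex subvariety stable under $\tau$ and under $S$ (for instance, under $B$). Let $Y$ be the closure of a component of $X_{\mathrm{reg}}\cap M^\tau$. Then
\[
\Delta_U(Y)=\Delta_U(X^\tau)=\Delta_U(X)\cap\fq^*,
\]
and this is a convex polytope.
\end{corollary}

\begin{proof}
The component is a connected real analytic submanifold, preserved by the connected group $S$. So $Y$ is $S$-invariant and irreducible over $\rr$. The component is also totally real of maximal dimension in the connected complex manifold $X_{\mathrm{reg}}$, so $Y$ is Zariski dense in $X$. Apply the main theorem, using \eqref{compat} and $Y\subset X^\tau\subset X$.
\end{proof}

\begin{remark}
Case (b) is not a special case of (a). For example, a smooth curve of $S$-fixed points may run along several different algebraic curves. Moreover, (b) fails for submanifolds of class $C^k$ with $k<\infty$, as we show in Section~\ref{sec5}.
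\end{remark}

\section{The orbit polytope}\label{sec2}

\begin{definition}
The \textbf{orbit polytope} of $x\in M$ is $\Delta_x=\Delta(\overline{Sx})$. The \textbf{unstable set} of $\lambda\in\fa_+$ is $W_\lambda=\{x\in M\mid\lambda\notin\Delta_x\}$.
\end{definition}

The set $W_\lambda$ is $S$-invariant, and $\Delta(Y)=\bigcup_{y\in Y}\Delta_y$ for every closed $S$-invariant set $Y$. We will show that $\Delta_x$ is indeed a polytope and that $W_\lambda$ is real Zariski closed. The first two lemmas are essentially known. They hold for any $M$, $U$ and $G$ as in Section~\ref{sec1}, and we will apply them to auxiliary manifolds as well.

Let $\xi\in i\fu$, and let $T_\xi\subset U$ be the closure of $\exp(i\rr\xi)$. The zeros of $\xi_M$ are the fixed points of this torus. Around a zero $x$ there is a $T_\xi$-equivariant holomorphic chart onto a ball in $T_xM$, with derivative the identity at $x$. In such a \textbf{linearizing chart}, $\xi_M$ is the linear vector field $v\mapsto Lv$, where the self-adjoint operator $L$ is the Hessian of $\Phi^\xi$ at $x$. Hence $\Phi^\xi$ is a Morse--Bott function, and $\lim_{t\to+\infty}\exp(t\xi)y$ exists for every $y\in M$. Put
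\[
w(y,\xi)=\lim_{t\to+\infty}\Phi^\xi(\exp(t\xi)y)=\sup_{t}\Phi^\xi(\exp(t\xi)y),
\qquad M^-_\xi=\{y\mid w(y,\xi)<0\}.
\]
Clearly $w(uy,\Ad_u\xi)=w(y,\xi)$ for $u\in U$.

We use the following theorem of Carrell--Sommese \cite{cs} and Fujiki \cite{fuj}. \emph{If $\cc^*$ acts holomorphically on a compact connected K\"ahler manifold and $Z$ is a component of the fixed set, then the closure of $\{y\mid\lim_{z\to\infty}z\cdot y\in Z\}$ is a complex analytic set.}

\begin{lemma}\label{basic}
Let $\xi\in i\fu$.
\begin{enumerate}
\item We have $w(py,\xi)=w(y,\xi)$ for all $p\in P_\xi$.
\item The sets $M^-_\xi$ and $U^\cc M^-_\xi$ are closed and complex analytic. For each $y\in U^\cc M^-_\xi$ there is $u\in U$ with $\ip{\Phi(y)}{\Ad_u\xi}<0$.
\item If $\xi\in\fp$, then $GM^-_\xi$ is closed and contains no zero of $\Phi_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y_\infty=\lim\exp(t\xi)y$ and $p_0=\lim\exp(t\xi)p\exp(-t\xi)$. Then $\exp(t\xi)py\to p_0y_\infty$. The element $p_0$ lies in the centralizer of $\xi$ in $U^\cc$. This group is connected, so it preserves each component of the zero set of $\xi_M$. The function $\Phi^\xi$ is constant on each such component.

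(2) We may assume $\xi\neq0$. The function $w(\cdot,\xi)$ is lower semicontinuous and takes finitely many values, so $M^-_\xi$ is closed. It is therefore a finite union of closures of sets $\{y\mid\lim\exp(t\xi)y\in Z\}$, where $Z$ is a component of the zero set of $\xi_M$.

Choose $\xi'\in i\Lie(T_\xi)$ such that $i\xi'$ generates a circle, and so close to $\xi$ that every nonzero weight of $T_\xi$ at a fixed point has the same sign on $\xi'$ as on $\xi$. If $\exp(t\xi)y\to y_\infty$, then for large $t$ the point $\exp(t\xi)y$ lies in the sum of the negative eigenspaces of $L$ in a linearizing chart at $y_\infty$. It therefore flows to $y_\infty$ under $\xi'$ too. Since the flows commute and fix $y_\infty$, so does $y$. Thus $\xi$ and $\xi'$ have the same limits, and the quoted theorem shows that $M^-_\xi$ is analytic.

By (1), the set $\{(gP_\xi,y)\mid g^{-1}y\in M^-_\xi\}$ is a well-defined closed analytic subset of the compact manifold $U^\cc/P_\xi\times M$. Its projection $U^\cc M^-_\xi$ is analytic by Remmert's proper mapping theorem. Finally $U^\cc=UP_\xi$, so $U^\cc M^-_\xi=UM^-_\xi$, and $\Phi^\xi<0$ on $M^-_\xi$.

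(3) In the same way, $G=K(G\cap P_\xi)$ gives $GM^-_\xi=KM^-_\xi$.
\end{proof}

Next is the Hilbert--Mumford criterion for real groups; see \cite{bw2}. We include a short proof along the lines of \cite{klm}.

\begin{lemma}\label{hm}
If $\Phi_\fp$ has no zero on $\overline{Gx}$, then $w(x,\eta)<0$ for some $\eta\in\fp$.
\end{lemma}

\begin{proof}
The geodesics of the symmetric space $K\backslash G$ are the curves $K\exp(t\xi)g$ with $\xi\in\fp$ and $g\in G$. The Kempf--Ness function of $x$ (see \cite{mundet}) is a smooth function $\Psi$ on $K\backslash G$ with $\Psi(K)=0$ and
\[
\frac{d}{dt}\Psi(K\exp(t\xi)g)=\Phi^\xi(\exp(t\xi)gx).
\]
It is convex along geodesics, and $|\grad\Psi(Kg)|=|\Phi_\fp(gx)|\ge c$ for some $c>0$. Descend along the gradient at unit speed for time $R$, starting from the base point. We reach a point $K\exp(R\eta_R)$, with $|\eta_R|\le1$, at which $\Psi\le-cR$. By convexity, $\Psi(K\exp(t\eta_R))\le-ct$ for $0\le t\le R$. If $\eta$ is a limit point of $\eta_R$ as $R\to\infty$, then $\Psi(K\exp(t\eta))\le-ct$ for all $t\ge0$. Hence $w(x,\eta)\le-c$.
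\end{proof}

Let $\Phi_\fa$ be the projection of $\Phi$ to $\fa$. The fixed set $M^A$ is a compact submanifold on which $\Phi_\fa$ is locally constant, so $\mathcal V=\Phi_\fa(M^A)$ is finite. For $y\in M$ put $\Pi(y)=\conv\Phi_\fa(\overline{Ay}\cap M^A)$. Then
\begin{equation}\label{support}
w(y,\xi)=\max_{v\in\Pi(y)}\ip{v}{\xi}\qquad(\xi\in\fa).
\end{equation}
Indeed, Lemma~\ref{basic}(1) gives $\Phi^\xi\le w(y,\xi)$ on $\overline{Ay}$. Conversely, start from $\lim\exp(t\xi)y$ and take successive limits along a basis of $\fa$. We stay in one component of the zero set of $\xi_M$, and we end at a point of $\overline{Ay}\cap M^A$.

Fix a finite set $\Xi\subset\fa$ such that the convex hull of each nonempty subset of $\mathcal V$ is an intersection of half-spaces $\{v\mid\ip{v}{\xi}\le c\}$ with $\xi\in\Xi$.

We now use the shifting trick. For $\lambda\in\fa_+$, let $O_\lambda\subset i\fu$ be the $U$-orbit of $o_\lambda=-\lambda$, with the invariant K\"ahler structure whose moment map is the inclusion. The stabilizer of $o_\lambda$ in $U^\cc$ is $P_\lambda$, which contains $S$. Put $M'=M\times O_\lambda$. Its moment map $\Phi'$ satisfies $\Phi'(y,o_\lambda)=\Phi(y)-\lambda$, and
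\begin{equation}\label{shift}
w((y,o_\lambda),\xi)=w(y,\xi)-\ip{\lambda}{\xi}\qquad(\xi\in\fa).
\end{equation}

\begin{proposition}\label{orbit}
For $x\in M$ and $\lambda\in\fa_+$, the following are equivalent.
\begin{enumerate}
\item $x\in W_\lambda$.
\item $\Phi'_\fp$ has no zero on the closure of $G(x,o_\lambda)$.
\item $w(nx,\xi)<\ip{\lambda}{\xi}$ for some $n\in N$ and $\xi\in\fa$.
\item $(x,o_\lambda)\in G(M')^-_\xi$ for some $\xi\in\Xi$.
\end{enumerate}
Consequently
\begin{equation}\label{formula}
\Delta_x=\fa_+\cap\bigcap_{n\in N}\Pi(nx).
\end{equation}
In particular $\Delta_x$ is a convex polytope, and only finitely many polytopes $\Delta_x$ occur.
\end{proposition}

\begin{proof}
Write $x'=(x,o_\lambda)$. Since $G=KS$, we have $\overline{Gx'}=K(\overline{Sx}\times\{o_\lambda\})$. So (1) and (2) are equivalent.

Assume (2). By Lemma~\ref{hm} and $\fp=\Ad_K\fa_+$, there are $k\in K$ and $\eta\in\fa_+$ with $w(kx',\eta)<0$. By the Bruhat decomposition, $k=smn$ with $s\in S$, $n\in N$ and $m$ in the normalizer of $\fa$ in $K$. Since $s\in P_\eta$, we get $w(nx',\xi)<0$ for $\xi=\Ad_m^{-1}\eta\in\fa$. By \eqref{shift}, this is (3).

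By \eqref{support}, condition (3) says that $\lambda\notin\Pi(nx)$ for some $n$. We may then take $\xi$ in $\Xi$, and \eqref{shift} gives (4). Finally, (4) implies (2) by Lemma~\ref{basic}(3).

Formula \eqref{formula} restates the equivalence of (1) and (3). Each $\Pi(nx)$ is the convex hull of a subset of the finite set $\mathcal V$, which gives the last assertion.
\end{proof}

For complex groups, formulas of the type \eqref{formula} are due to Franz \cite{franz}, to Guillemin and Sjamaar (see \cite[Section 2]{guill}), and to Paradan and Ressayre \cite[Theorem C]{pr}.

\begin{proposition}\label{closed}
For every $\lambda\in\fa_+$, the set $W_\lambda$ is real Zariski closed.
\end{proposition}

\begin{proof}
Let $\theta$ be the conjugation of $U^\cc$ with respect to $U$. The group $U\times U$ acts on $\widehat M=M'\times\overline{M'}$ with moment map $(y,z)\mapsto(\Phi'(y),-\Phi'(z))$. The complexified action is $(g_1,g_2)(y,z)=(g_1y,\theta(g_2)z)$. Define $j(g)=(g,\theta(g))$, and use the same letter for its derivative. Then
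\[
j(g)(y,y)=(gy,gy)\quad(g\in G),\qquad w((y,y),j\xi)=2w(y,\xi)\quad(\xi\in\fp).
\]
The space $\fh=j(\fk)\oplus i\,j(\fp)$ is a subalgebra of $\fu\oplus\fu$. Let $H\subset U\times U$ be the closure of the corresponding connected subgroup. Then $H$ normalizes $\fh$, and $j(G)\subset H^\cc$. By Lemma~\ref{basic}(2), applied to the action of $H$ on $\widehat M$, the set
\[
C=\bigcup_{\xi\in\Xi}H^\cc\,\widehat M^-_{j\xi}
\]
is closed and complex analytic. We claim that $x\in W_\lambda$ if and only if $(x',x')\in C$, where $x'=(x,o_\lambda)$. This suffices, because the map $(x,y)\mapsto((x,o_\lambda),(y,o_\lambda))$ from $M\times\overline M$ to $\widehat M$ is holomorphic.

If $x\in W_\lambda$, then $(x',x')\in C$ by Proposition~\ref{orbit}(4). Conversely, suppose that $(x',x')\in C$, and let $y\in\overline{Gx'}$. Then $(y,y)\in C$. By Lemma~\ref{basic}(2), the vector $(\Phi'(y),-\Phi'(y))$ pairs negatively with $\Ad_h(j\xi)$ for some $h\in H$ and $\xi\in\Xi$. The element $\Ad_h(j\xi)$ lies in $i\fh$, so it equals $(i\kappa+\eta,\,i\kappa-\eta)$ with $\kappa\in\fk$ and $\eta\in\fp$. The pairing is then $2\ip{\Phi'(y)}{\eta}$. Hence $\Phi'_\fp(y)\ne0$, and $x\in W_\lambda$ by Proposition~\ref{orbit}(2).
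\end{proof}

\section{Proof of the main theorem}\label{sec3}

Most of the work is in case (b). It rests on the following unique continuation property, in which $Y$ is not assumed to be analytic.

\begin{proposition}\label{unique}
Let $Y\subset M$ be a compact connected $S$-invariant $C^\infty$ submanifold, with or without boundary, and let $\lambda\in\fa_+$. Then $Y\setminus W_\lambda$ is either empty or dense in $Y$.
\end{proposition}

Fix such $Y$ and $\lambda$, and write $W=W_\lambda$. We may assume that $W\ne\emptyset$. Let $d$ be the Riemannian distance on $M$, and put $\rho(y)=d(y,W)$. Call a point $x\in Y$ \textbf{flat} if for every $m\ge1$ there is a constant $C_m$ with
\[
\rho(y)\le C_m\,d(y,x)^m\qquad\text{for all }y\in Y .
\]
Let $F$ be the set of flat points. It lies in $W$ and contains the interior of $Y\cap W$ in $Y$. It is $S$-invariant, because each element of $S$ is a bi-Lipschitz map preserving $Y$ and $W$.

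\begin{lemma}\label{flatclosed}
The set $F$ is closed.
\end{lemma}

\begin{proof}
By Proposition~\ref{closed}, near any of its points $W$ is the zero set of a real analytic function $h$. By the \L ojasiewicz inequality \cite[Theorem 6.4]{bm}, on a smaller neighborhood we have $c\rho^\ell\le|h|\le C\rho$ for some positive constants $c$, $C$, $\ell$. So a point of $Y$ in this neighborhood is flat if and only if the $C^\infty$ function $h|_Y$ and all its derivatives vanish there. This is a closed condition.
\end{proof}

\begin{lemma}\label{spread}
Let $x\in F$, $z\in Y$ and $\beta\in\fa$. Suppose that $d(\exp(t\beta)z,x)\le Ce^{-at}$ for all $t\ge0$, where $a>0$. Then $z\in F$.
\end{lemma}

\begin{proof}
Since $M$ is compact, there is $b>0$ such that $\varphi_t=\exp(t\beta)$ is $e^{b|t|}$-Lipschitz for all $t$. Let $y\in Y$ with $0<d(y,z)\le1$, and define $t\ge0$ by $d(y,z)=e^{-(a+b)t}$. Then
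\[
d(\varphi_ty,x)\le e^{bt}d(y,z)+Ce^{-at}=(1+C)e^{-at}.
\]
The flow preserves $Y$ and $W$, so
\[
\rho(y)\le e^{bt}\rho(\varphi_ty)\le C_m(1+C)^m e^{(b-am)t}
=C_m(1+C)^m\,d(y,z)^{(am-b)/(a+b)} .
\]
The exponent tends to infinity with $m$. Also $\rho(z)\le e^{bt}C_mC^me^{-amt}$ for all $t\ge0$, so $\rho(z)=0$. Hence $z$ is flat.
\end{proof}

The next lemma is the key step. The Hessian computation at its end is the one familiar from the stratification by the norm square of a moment or gradient map \cite{kirwan,hss}.

\begin{lemma}\label{key}
No flat point lies in the closure of $Y\setminus W$.
\end{lemma}

\begin{proof}
Suppose that $D=F\cap\overline{Y\setminus W}$ is nonempty. It is compact and $S$-invariant. Since $D\subset W$, the number $\delta=\min_D|\Phi_\fp-\lambda|$ is positive. Choose $\nu$ in the interior of $\fa_+$ with $|\nu-\lambda|<\delta/2$. Let $x$ minimize $|\Phi_\fp-\nu|$ on $D$, and put $\beta=\Phi_\fp(x)-\nu$. Then
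\begin{equation}\label{gap}
|\beta|>\delta/2>|\nu-\lambda| .
\end{equation}

\emph{Step 1: $\beta$ lies in $\fa$ and fixes $x$.}
In this proof we shift by $\nu$. So $M'=M\times O_\nu$, $x'=(x,o_\nu)$, and $f=\frac12|\Phi'_\fp|^2$. The function $f$ is $K$-invariant, so $x'$ minimizes it on the $G$-invariant set
\[
D'=G(D\times\{o_\nu\})=K(D\times\{o_\nu\}).
\]
The vector $\grad f(x')=\beta_{M'}(x')$ is tangent to $Gx'$, so it vanishes. Thus $df(x')=0$, $\beta_M(x)=0$ and $\beta\in\Lie(P_\nu)$. Since $\nu$ is regular,
\begin{equation}\label{stab}
\fg\cap\Lie(P_\nu)=\fm\oplus\fa\oplus\fn .
\end{equation}
This space meets $\fp$ in $\fa$, so $\beta\in\fa$.

\emph{Step 2: a point of $D$ that flows into $x$.}
Take a linearizing chart for $\beta$ at $x$, onto a ball of radius $3r$. Let $L$ be the corresponding operator, and split $T_xM=V^-\oplus V^0\oplus V^+$ according to the sign of its eigenvalues. Since $\exp(t\beta)$ fixes $x$, we have
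\begin{equation}\label{bracket}
L(\zeta_M(x))=[\beta,\zeta]_M(x)\qquad(\zeta\in\fg).
\end{equation}
Hence $L$ preserves $\fn\cdot x=\{\zeta_M(x)\mid\zeta\in\fn\}$, and also its orthogonal complement $\Sigma$. The map $(n,v)\mapsto nv$, for $n\in N$ and small $v\in\Sigma$, is a submersion to $M$ at $(1,0)$. The set $Y\setminus W$ is $N$-invariant and accumulates at $x$. So there are points $y_j\in Y\setminus W$ which lie in $\Sigma$ and tend to $0$. Write $y_j=y_j^-+y_j^0+y_j^+$, and assume $|y_j|<r$.

We claim that $y_j^-\ne0$. Otherwise $\exp(-t\beta)y_j\to y_j^0$, and therefore
\[
w(y_j,-\beta)=-\Phi^\beta(x)=-\ip{\nu}{\beta}-|\beta|^2 .
\]
But $y_j\notin W$, so $w(y_j,-\beta)\ge-\ip{\lambda}{\beta}$ by Proposition~\ref{orbit}(3). This gives $\ip{\lambda-\nu}{\beta}\ge|\beta|^2$, contrary to \eqref{gap}.

We may thus choose $t_j>0$ with $|e^{-t_jL}y_j^-|=r$. The other two components of $e^{-tL}y_j$ do not grow, so the trajectory stays in the chart for $0\le t\le t_j$. A subsequence of the points $\exp(-t_j\beta)y_j\in Y\setminus W$ converges to some $z\in V^-\cap\Sigma$ with $|z|=r$. As $t\to+\infty$, the points $z_t=\exp(t\beta)z=e^{tL}z$ tend to $x$ exponentially fast. By Lemma~\ref{spread}, $z$ is flat. Hence $z\in D$, and $z_t\in D$ for all $t$.

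Let $-a<0$ be the largest eigenvalue of $L$ that occurs in $z$. Then $e^{at}z_t$ converges to a vector $v$ with
\[
v\ne0,\qquad v\in\Sigma,\qquad Lv=-av .
\]

\emph{Step 3: contradiction to minimality.}
Let $L'$ be the Hessian of $(\Phi')^\beta$ at $x'$. It is self-adjoint, and it preserves $\fg\cdot x'$ by \eqref{bracket} applied to $M'$. Let
\[
v'=(v,0)+\zeta_{M'}(x'),\qquad\zeta\in\fg,
\]
be the orthogonal projection of $(v,0)$ onto $(\fg\cdot x')^\perp$. Then $L'v'=-av'$. Also $d\Phi'_\fp(v')=0$, because $v'$ is orthogonal to $\fp\cdot x'$. From
\[
f=\tfrac12|\Phi'_\fp-\beta|^2+(\Phi')^\beta-\tfrac12|\beta|^2
\]
we obtain
\[
\operatorname{Hess}f(v',v')=|d\Phi'_\fp(v')|^2+\ip{L'v'}{v'}=-a|v'|^2 .
\]
On the other hand, the points $p_t=\exp(e^{-at}\zeta)(z_t,o_\nu)$ lie in $D'$. In a chart centered at $x'$ they satisfy $e^{at}p_t\to v'$. Since $df(x')=0$ and $f(p_t)\ge f(x')$, we get $\operatorname{Hess}f(v',v')\ge0$. Therefore $v'=0$.

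This says that $\zeta$ fixes $o_\nu$ and that $v=-\zeta_M(x)$. By \eqref{stab}, $v\in(\fm\oplus\fa)\cdot x+\fn\cdot x$. The first summand lies in $V^0$ by \eqref{bracket}, so it is orthogonal to $v$. The second is orthogonal to $v$ because $v\in\Sigma$. Hence $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
A point of $Y$ outside $\overline{Y\setminus W}$ is interior to $Y\cap W$, and so is flat. By Lemmas~\ref{flatclosed} and~\ref{key}, $Y$ is the disjoint union of the closed sets $F$ and $\overline{Y\setminus W}$. Since $Y$ is connected, one of them is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(1) Let $\Lambda$ be the set of all vertices of the polytopes $\Delta_y$ with $y\in Y$. It is finite by Proposition~\ref{orbit}, and $\Lambda\subset\Delta(Y)\subset\conv\Lambda$. If $y\in Y$ lies in no $W_\lambda$ with $\lambda\in\Lambda$, then
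\[
\conv\Lambda\subset\Delta_y\subset\Delta(Y)\subset\conv\Lambda .
\]
Conversely, if $\Delta_y=\Delta(Y)$, then $\Lambda\subset\Delta_y$. Hence
\[
Y^\circ=Y\setminus\bigcup_{\lambda\in\Lambda}W_\lambda .
\]
This set is real Zariski open in $Y$ by Proposition~\ref{closed}, and if it is nonempty then $\Delta(Y)=\conv\Lambda$. For $\lambda\in\Lambda$, the set $W_\lambda$ does not contain $Y$. In case (a), irreducibility now gives $Y^\circ\ne\emptyset$. In case (b), Proposition~\ref{unique} shows that $Y^\circ$ is a finite intersection of dense open subsets of $Y$.

(2) Since $\Phi(Y)\subset\fp$, we have $\Delta(Y)=\Phi(Y)\cap\fa_+\subset\Phi(X)\cap\fa_+$. Now let $\lambda\in\fa_+\setminus\Delta(Y)$, so that $Y\subset W_\lambda$. With $M'=M\times O_\lambda$, put
\[
Z=\Bigl\{x\in M\Bigm|(x,o_\lambda)\in\bigcup_{\xi\in\Xi}U^\cc(M')^-_\xi\Bigr\}.
\]
By Lemma~\ref{basic}(2), $Z$ is a closed complex analytic set disjoint from $\Phi^{-1}(\lambda)$. It is invariant under $P_\lambda\supset Q$, and it contains $W_\lambda$ by Proposition~\ref{orbit}(4). So it contains the Zariski closure of $QY$, and hence $X$. Thus $\lambda\notin\Phi(X)$.
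\end{proof}

\section{Closures of Iwasawa orbits}\label{sec4}

By the main theorem, each of our polytopes is the polytope of a single orbit closure. Together with Section~\ref{sec2}, this extends the finiteness and genericity statements of \cite{guill,gold}.

\begin{corollary}
As $Y$ ranges over all sets allowed in Theorem~\ref{mainthm}(1), only finitely many polytopes $\Delta(Y)$ occur. For each $x\in M$, the set $\{y\in M\mid\Delta_y\supset\Delta_x\}$ is real Zariski open.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{orbit}. The set in the second is the complement of the union of the $W_\lambda$ over the vertices $\lambda$ of $\Delta_x$.
\end{proof}

The next corollary answers the question of \cite{br,bw1}, along with its nonabelian version.

\begin{corollary}
Let $Y\subset M$ be a compact connected $C^\infty$ submanifold.
\begin{enumerate}
\item If $Y$ is $G$-invariant, then $\Delta(Y)$ is a convex polytope. It equals both $\Delta(\overline{Gy})$ and $\Delta(\overline{Sy})$ for all $y$ in a dense open subset of $Y$.
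\item If $Y$ is $A$-invariant, then $\Phi_\fa(Y)$ is the convex polytope $\conv\Phi_\fa(Y\cap M^A)$. It equals $\Phi_\fa(\overline{Ay})$ for all $y$ in a dense open subset of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use the main theorem and $\overline{Sy}\subset\overline{Gy}\subset Y$. For (2), apply the main theorem to the compatible group $A$. Its chamber is all of $\fa$, and \eqref{formula} reads $\Phi_\fa(\overline{Ay})=\Pi(y)$.
\end{proof}

In the integral case we recover the description by highest weights, now for every real form.

\begin{corollary}\label{rational}
Let $\gamma$ and $\tau$ be as in Section~\ref{sec1}, and suppose that $\omega$ and $\Phi$ come from an equivariant Hermitian holomorphic line bundle $\mathcal L$. Let $Y\subset M^\tau$ be as in Theorem~\ref{mainthm}(1). Then $\Delta_U(Y)$ is a rational convex polytope. A rational point $\lambda\in\fa_+$ belongs to it if and only if, for some $r>0$, there is a holomorphic $B$-eigensection of $\mathcal L^r$ of weight $r\lambda$ that does not vanish identically on $Y$.
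\end{corollary}

\begin{proof}
Let $X$ be the Zariski closure of $BY$. Its irreducible components $X_i$ are $B$-invariant, and Theorem~\ref{mainthm}(2) gives $\Delta_U(Y)=\bigcup_i\Delta_U(X_i)\cap\fa$. By \cite[Theorem 2.1]{guill}, each $\Delta_U(X_i)$ is a rational convex polytope, and its rational points are the $\lambda$ for which an eigensection as above does not vanish identically on $X_i$. An eigensection vanishes on $X$ exactly when it vanishes on $Y$. The subspace $\fa$ is rational, because $\gamma$ preserves the weight lattice. Finally, a convex set that is a finite union of rational polytopes is a rational polytope.
\end{proof}

\section{Examples}\label{sec5}

Our first example uses a real form that need not be quasi-split and a K\"ahler class that need not be rational. Let $U=\mathbf{SO}(n+1)$ and $G\cong\mathbf{SO}_0(n,1)$, with $n\ge2$. For $n\ge4$ no Borel subgroup is preserved by $\sigma$. Here $\fp\cong\rr^n$ and $\fa_+=\rr_{\ge0}\,e$ for a unit vector $e$. The unit sphere $\mathbb S\subset\fp$ is a $G$-orbit in $O_e$. The group $S$ fixes $-e$, and it acts on $\mathbb S\setminus\{-e\}\cong\rr^{n-1}$ by translations and dilations.

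Choose real numbers $r_1,\dots,r_m>0$ with sum $R$. Let $M=(O_e)^m$, with the K\"ahler form of the $i$th factor scaled by $r_i$. A point $x\in\mathbb S^m$ is a configuration of $m$ weighted points on the sphere, and $\Phi(x)=\sum r_ix_i$. Let $c_\pm(x)$ be the total weight at $\pm e$, and identify $\fa$ with $\rr$. Then $\Pi(x)=[2c_+(x)-R,\ R-2c_-(x)]$. Since $N$ is transitive on $\mathbb S\setminus\{-e\}$, formula \eqref{formula} gives
\[
\Delta_x=\bigl[\max\{0,\,2c(x)-R\},\ R-2c_-(x)\bigr].
\]
Here $c(x)$ is the largest total weight at a point other than $-e$, and the interval is empty if its endpoints are out of order. For a proper subset $I\subset\{1,\dots,m\}$, the submanifold $Y_I=\{x\in\mathbb S^m\mid x_i=-e\text{ for }i\in I\}$ is $S$-invariant, and
\[
\Delta(Y_I)=\Bigl[\max\bigl\{0,\,2\max_{j\notin I}r_j-R\bigr\},\ R-2\sum_{i\in I}r_i\Bigr].
\]
For $n=m=2$ and integral weights, these intervals agree with the polytopes found in \cite[Section 5]{gold}.

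Our second example shows that infinite differentiability is needed in case (b).

\begin{proposition}
For every integer $k\ge1$ there are a linear action of $G=A\cong\rr^2$ on $\mathbb{CP}^{13}$ and a compact connected invariant $C^k$ surface $Y$, without boundary, such that $\Delta(Y)$ is not convex.
\end{proposition}

\begin{proof}
Form a circle $\Gamma$ from two lines $\{(u,\epsilon)\mid u\in\rr,\ \epsilon=\pm1\}$ by adding two points $u=+\infty$ and $u=-\infty$. Near each added point use the coordinate $v=\epsilon/|u|$. Write $u_\pm=\max\{\pm u,0\}$. For integers $a,b\ge k+2$, put
\[
c_{a,b}(u,\epsilon)=\bigl(1,\ \epsilon,\ u,\ \epsilon u_+^{a-1},\ u_+^a,\ \epsilon u_-^{b-1},\ u_-^b\bigr)\in\rr^7 .
\]
Near $+\infty$ and near $-\infty$ this vector is proportional to
\[
(|v|^a,\,v|v|^{a-1},\,|v|^{a-1},\,v,\,1,\,0,\,0)\quad\text{and}\quad
(|v|^b,\,v|v|^{b-1},\,-|v|^{b-1},\,0,\,0,\,v,\,1),
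\]
respectively. So it defines a $C^k$ embedding $\Gamma\to\mathbb{RP}^6$.

Take $a<b$. Let $Y\subset\mathbb{RP}^{13}$ be the union, over $p\in\Gamma$, of the real lines joining $[c_{a,b}(p):0]$ to $[0:c_{b,a}(p)]$. It is a circle bundle over $\Gamma$, embedded as a $C^k$ surface. Let $U=\mathbf U(1)^2$ and $A=\exp(i\fu)$ act diagonally on $\cc^7\oplus\cc^7$, with weights
\begin{align*}
&(d,0),\quad d=0,\,0,\,1,\,a-1,\,a,\,b-1,\,b,&&\text{on the first summand},\\
&(d,1),\quad d=0,\,0,\,1,\,b-1,\,b,\,a-1,\,a,&&\text{on the second}.
\end{align*}
One factor of $A$ rescales $u$ and the other rescales the second summand, so $A$ preserves $Y$. If the weights are $\chi_i$, the standard gradient map is $\Phi([z])=\sum_i|z_i|^2\chi_i/|z|^2$.

The set $\Delta(Y)=\Phi(Y)$ contains $(b,0)$, attained over $p=-\infty$, and $(b,1)$, attained over $p=+\infty$. However, over any $p\in\Gamma$ one of the two summands involves only weights with $d\le a$. So a point of $\Phi(Y)$ with second coordinate $\frac12$ has first coordinate at most $\frac12(a+b)<b$. Hence $(b,\frac12)\notin\Delta(Y)$.
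\end{proof}

\end{document}
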